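# All heteroclinic connections for a nonautonomous reaction–diffusion equation with discontinuous nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Valero described the non-negative part of the pullback attractor of $u_t-u_{xx}\in b(t)H_0(u)+\omega(t)u$. We determine the connection structure of the whole attractor, for bounded measurable coefficients. It consists of $0$, explicit nonautonomous equilibria $\pm\xi_n$, and connections between them. A connection from $\pm\xi_n$ to $\pm\xi_m$ exists exactly when $m<n$, and the times at which it loses its zeros can be prescribed arbitrarily. For constant coefficients this proves the conjecture that the connections are those of the Chafee–Infante equation.

## 1. Introduction

Consider
$$u_t-u_{xx}\in b(t)H_0(u)+\omega(t)u\quad(0<x<1),\qquad u(t,0)=u(t,1)=0,\tag{1}$$
where $H_0(u)=\{\operatorname{sgn}u\}$ for $u\ne0$ and $H_0(0)=[-1,1]$. We assume only that $b,\omega$ are measurable and
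$$0<b_0\le b(t)\le b_1,\qquad -\infty<\omega_0\le\omega(t)\le\omega_1<\pi^2.\tag{2}$$

A *solution* is a mild solution $u\in C(I;L^2)$ of $u_t-u_{xx}=bh+\omega u$, with $h$ measurable and $h\in H_0(u)$ a.e. Solutions are not unique in general. A *trajectory* is a solution on $I=\mathbb R$ that is bounded in $L^2$. Put
$$\mathcal A(t)=\{u(t):u\text{ is a trajectory of (1)}\}.$$
In the setting of [CLV, V], where $b,\omega$ are continuous and $\omega\ge0$, this is the pullback attractor.

Let $\Theta$ be the periodic solution of the heat equation with $\Theta(0,x)=\operatorname{sgn}\sin\pi x$. For $n\ge1$ and $-\infty\le s<t$, define
$$\xi_{n,s}(t,x)=\int_s^t b(r)\,e^{\int_r^t\omega}\,\Theta\big(n^2(t-r),nx\big)\,dr.\tag{3}$$
Set $\xi_{n,s}(t)=0$ for $t\le s$, and write $\xi_n=\xi_{n,-\infty}$ and $\xi_\infty=0$. We call the trajectories $0,\pm\xi_1,\pm\xi_2,\dots$ *equilibria*. A *connection* from an equilibrium $\xi$ to an equilibrium $\xi'$ is a non-equilibrium trajectory $u$ such that, in $C^1[0,1]$,
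$$u(t)-\xi(t)\to0\quad(t\to-\infty),\qquad u(t)-\xi'(t)\to0\quad(t\to+\infty).$$

### Previously known results

* Caraballo, Langa and Valero [CLV] constructed the pullback attractor and its extremal trajectories $\pm\xi_1$.
* Valero [V] proved that the *non-negative* trajectories are $0$, $\xi_1$, and the connections $\xi_{1,s}$, $s\in\mathbb R$. He also proved that the solution starting at $\xi_1(s)$ is unique when $b,\omega\in W^{1,2}_{loc}$.
* For *constant* coefficients, Arrieta, Rodríguez-Bernal and Valero [ARV] used the energy functional to show that the attractor consists of equilibria and connections. For $\omega=0$ they found some of the connections. The conjecture that the connections are exactly those of the Chafee–Infante equation is recorded as open in [V, §1]. Moreira and Valero [MV] later constructed isolating blocks for the nonzero equilibria.
* For the smooth nonautonomous Chafee–Infante equation, Broche, Carvalho and Valero [BCV] proved a gradient structure and constructed connections from $0$ to the other equilibria.

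### New results

**Theorem A.** *Assume (2).*

(a) *If a solution $u$ of (1) on $[s,\infty)$ is not identically zero, then $u(t)-\sigma\xi_m(t)\to0$ in $C^1$ for some finite $m$ and some sign $\sigma$.*

(b) *Every trajectory is an equilibrium or a connection from $\sigma'\xi_n$ to $\sigma\xi_m$, where $\sigma,\sigma'$ are signs and $1\le m<n\le\infty$.*

(c) *For all $1\le m<n\le\infty$ and all signs $\sigma,\sigma'$, such a connection exists.*

(d) *For finite $n$, the only solution starting at $\pm\xi_n(s)$ at time $s$ is $\pm\xi_n$.*

For constant coefficients, (b) and (c) prove the conjecture above for every $\omega<\pi^2$. Part (c) follows from a finer statement.

**Theorem B.** *Let $1\le m<n\le\infty$. Choose real times $t_m>t_{m+1}>\cdots$, indexed by $m\le j<n$, and signs $\sigma_j$, indexed by the integers $m\le j\le n$. Put $t_{m-1}=+\infty$, put $t_n=-\infty$ if $n$ is finite, and let $I_j=(t_j,t_{j-1})$.*

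*There is a connection $u$ from $\sigma_n\xi_n$ (from $0$ if $n=\infty$) to $\sigma_m\xi_m$ such that, for every $j$ and every $t\in I_j$:*

* *all zeros of $u(t)$ in $[0,1]$ are simple;*
* *exactly $j-1$ of them lie in $(0,1)$;*
* *$\operatorname{sgn}u_x(t,0)=\sigma_j$.*

*If $n=\infty$, then $u(t)=0$ exactly when $t\le\inf_jt_j$.*

Taking $t_j\to-\infty$ gives connections from $0$ that are nonzero at every time. By [V], this cannot happen in the positive cone.

**Theorem C.** *No $\mathcal A(t)$ admits a continuous injection into any $\mathbb R^d$. Hence its covering, Hausdorff and fractal dimensions are infinite.*

We do not claim that the connection in Theorem B is unique.

### Method

There is no Lyapunov energy available, and the zero-number theorem does not apply directly to (1). We prove a zero-number theorem for $u-v$ when just one of the two solutions has simple zeros. We then study an arbitrary solution by comparing it with the small solutions $\xi_k(t,\cdot-a)$ as $k\to\infty$.

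Three ideas are borrowed: equilibria built by odd reflection [CLR], the reflection argument of Chen and Matano [CM], and the topological prescription of dropping times of Brunovský and Fiedler [BF].

## 2. Preliminaries

We work on $\mathbb T=\mathbb R/2\mathbb Z$. From now on, "solution" means a solution of the inclusion on $\mathbb T$. The solutions of (1) are identified with the odd ones. Solutions can be translated or reflected in $x$, multiplied by $-1$, and concatenated in time.

**Regularity.** Call $w$ *strong* if $w,w_t,w_x,w_{xx}\in L^p_{loc}$ for all $p<\infty$. Then $w_x$ is locally Hölder continuous, and $w$ is locally $\frac34$-Hölder in $t$. Since $bh$ is bounded, linear parabolic theory shows that solutions are strong in the interior of their time interval. The local bounds depend only on (2) and an $L^2$ bound. For smooth initial data, solutions are strong up to the initial time.

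For odd solutions, Poincaré's inequality gives
$$\|u(t)\|_2\le e^{-(\pi^2-\omega_1)(t-s)}\|u(s)\|_2+C\min\{1,t-s\}.\tag{4}$$

**Compactness.** Let $u_i$ be solutions, locally uniformly bounded in $L^2$, with coefficients $(b_i,\omega_i)$ satisfying (2). Along a subsequence, $u_i\to\bar u$ in $C^1(\mathbb T)$, locally uniformly at interior times, and
$$(b_i,\omega_i,b_ih_i)\to(\bar b,\bar\omega,f)\quad\text{weakly-}*\text{ in }L^\infty.$$
We have $|f|\le\bar b$, and $f=\pm\bar b$ on $\{\pm\bar u>0\}$. So $\bar u$ is a solution with coefficients $(\bar b,\bar\omega)$, which again satisfy (2).

The estimates and this limit argument also apply when $h_i$ is replaced by $\tanh(iu_i)$. Together with (4), compactness shows that $\mathcal A(t)$ is compact.

**Zeros.** For $\varphi\in C^1(\mathbb T)$, let $z(\varphi)$ be its number of zeros and $S(\varphi)$ its number of sign changes around $\mathbb T$. The number $S$ is lower semicontinuous under pointwise convergence.

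Call $\varphi$ *regular* if all its zeros are simple, and *singular* otherwise. Regular functions form an open subset of $C^1$, on which $z=S$ is finite, even and locally constant. A time $t$ is called regular or singular for $w$ according as $w(t)$ is.

**The equilibria.** The function $\Theta$ is odd, and it is even about $\frac12$. On $(-\frac12,\frac12)$, $\Theta_x$ is twice the Dirichlet heat kernel with pole $0$, so it is positive there. Moreover,
$$\|\Theta(t)\|_{C^1}\le C(1+t^{-1/2})e^{-\pi^2t},\qquad \Theta(t,x)\ge e^{-\pi^2t}\sin\pi x\quad(0\le x\le1).$$
We use four consequences.

**(E1)** For $t>s$, the function $\xi_{n,s}(t)$ is odd, is even about $\frac1{2n}$, and has positive derivative on $(-\frac1{2n},\frac1{2n})$. It is therefore regular, and it is a strictly increasing odd function of $\sin n\pi x$. By Duhamel's formula, $\xi_{n,s}$ solves (1).

**(E2)** With constants depending only on (2), and on $n$ where indicated,
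$$\|\xi_n(t)\|_{C^1}\le C/n,\qquad |\xi_n|+|\partial_x\xi_n|\ge c_n>0,$$
$$\|\xi_{n,s}(t)\|_\infty\ge\mu_n(t-s),\qquad\text{where }\mu_n(\ell)=b_0\int_0^\ell e^{(\omega_0-n^2\pi^2)r}dr.$$
For the lower bounds, the integrand in (3) and its $x$-derivative have signs independent of $r$, so one may replace $(b,\omega)$ by $(b_0,\omega_0)$. In particular, if $u-\sigma\xi_n\to0$ in $C^1$ with $n$ finite, then eventually $u(t)$ is regular, $z(u(t))=2n$, and $\operatorname{sgn}u_x(t,0)=\sigma$.

**(E3)** By the energy estimate, $\xi_n$ is the only bounded solution, defined for all real times, of $v_t-v_{xx}=b+\omega v$ on $(0,1/n)$ with zero boundary values. If time translates of $(b,\omega)$ converge weakly-$*$, then by (3) the corresponding translates of $\xi_n$ converge to the equilibrium $\bar\xi_n$ of the limit coefficients.

**(E4)** *Let $\varphi\not\equiv0$ be singular and let $t\in\mathbb R$. For every large $k$ there is $a$ such that $\varphi-\xi_k(t,\cdot-a)$ is singular and not identically zero.*

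Indeed, by (E1) and (E2), $x\mapsto(\xi_k,\partial_x\xi_k)(t,x)$ traces a Jordan curve that surrounds the origin and lies within distance $C/k$ of it. The connected curve $(\varphi,\varphi')$ contains the origin and at least one other point. So the two curves meet for large $k$, which gives $a$. The difference is nonzero once $\|\xi_k(t)\|_\infty<\|\varphi\|_\infty$.

## 3. Zero-number theorems

Call $w\in C(I;C^1(\mathbb T))$ *Sturmian* on an open interval $I$ if:

* its regular times are dense in $I$;
* for regular times $s<t$ we have $z(w(t))\le z(w(s))$, with strict inequality if $(s,t)$ contains a singular time.

If a Sturmian function has the same number of zeros at all regular times, then every time is regular.

**Lemma 1.** *Let $w$ be strong on $I\times\mathbb T$. Suppose that $w(t)\not\equiv0$ and $S(w(t))\le N$ for all $t$, and that*
$$\operatorname{sgn}(w)\,(w_t-w_{xx})\ge-M(|w|+|w_x|).$$
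*Then the regular times are dense.*

Every solution of the inclusion satisfies this differential inequality.

*Proof.* Regard $w(t)$ as a periodic function on $\mathbb R$. Inside any given subinterval of $I$, choose an open interval $J_0$ and a point $x_0$ with $w(t,x_0)\ne0$ on $J_0$. We may assume that every $w(t)$, $t\in J_0$, has a zero, since otherwise we have found a regular time.

We construct nested open intervals $J_i$ and increasing points $x_i$ with the following property. For $t\in J_i$, we have $w(t,x_i)\ne0$, and $w(t)$ has exactly $i$ zeros in $[x_0,x_i]$, all simple.

Given $J_i$, choose $[t',t'']\subset J_i$ with $t'<t''$, and put
$$K_\lambda=\{(t,x):t'\le t\le t'',\ x_i\le x\le x_i+\lambda(t-t')(t''-t)\}.$$
There is a least $\lambda>0$ for which $K_\lambda$ contains a zero $(t^*,x^*)$. This zero lies on the curved side, with $t'<t^*<t''$, and $w$ has one strict sign in the interior of $K_\lambda$. Hopf's boundary lemma gives $w_x(t^*,x^*)\ne0$. Take $x_{i+1}$ slightly larger than $x^*$, and let $J_{i+1}$ be a small interval about $t^*$.

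A period contains at most $N$ simple zeros. Hence $x_{N+1}>x_0+2$, and every time in $J_{N+1}$ is regular. ∎

The next lemma is the Sturm–Angenent theorem [A] with a drift that is merely bounded; compare [C]. We derive it from three known facts about strong solutions of
$$w_t=w_{xx}+\alpha w_x+\beta w\quad\text{on }I\times\mathbb T,\qquad\alpha,\beta\in L^\infty.\tag{5}$$

1. If $w(t)\equiv0$ for one $t$, then $w\equiv0$. This is forward and backward uniqueness [LM].
2. If $w(t)\not\equiv0$ at an interior time, then $z(w(t))<\infty$. This is the one-dimensional case of [HJ, Theorem 1.1]; see also [C].
3. $S(w(t))$ is nonincreasing, including at an initial time with smooth data. For smooth coefficients this is Sturm's theorem; see [M, A]. It extends to (5) by mollifying $\alpha,\beta$ and using lower semicontinuity of $S$.

**Lemma 2.** *Let $w\not\equiv0$ be strong, with $|w_t-w_{xx}|\le M(|w|+|w_x|)$. Then $w$ is Sturmian. More precisely, let $s<r<t$ with $s,t$ regular, and suppose $w(r)$ has $q$ multiple zeros. Then*
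$$z(w(t))\le z(w(s))-2q.$$

*Proof.* The function $w$ solves an equation (5). Facts 1–3 and Lemma 1 show that the regular times are dense.

Let $x_1,\dots,x_q$ be the multiple zeros of $w(r)$. They are isolated zeros. Fix $2q$ smooth functions whose vectors of values and first derivatives at these points form a basis of $\mathbb R^{2q}$. Use them as initial data for (5) at a regular time $s'\in(s,r)$. If $s'$ is close to $r$, the corresponding vectors at time $r$ still form a basis. So (5) has a solution $V$ on $[s',r]$ with any prescribed values of $(V,V_x)(r,x_i)$.

If $w(r)$ has the same sign on both sides of $x_i$, give $V(r,x_i)$ the opposite sign. If $w(r)$ changes sign at $x_i$, let $V(r)$ have a simple zero there, crossing in the opposite direction. For small $\eta>0$, adding $\eta V(r)$ to $w(r)$ then creates at least two additional sign changes near each $x_i$. Hence, for small $\eta$,
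$$z(w(t))+2q\le S(w(r))+2q\le S((w+\eta V)(r))\le S((w+\eta V)(s'))=z(w(s'))\le z(w(s)).\qquad∎$$

The following lemma handles the discontinuity.

**Lemma 3.** *Let $u,v$ be solutions on an open interval, with $v(t)$ regular for every $t$. Put $w=u-v$. Then $S(w(t))$ is nonincreasing, and either $w\equiv0$ or $w$ is Sturmian.*

*Proof.* By exhaustion, it suffices to work inside an arbitrary compact subinterval $[t',t'']$.

*Step 1: the singular potential.* The zeros of $v$ form finitely many continuous curves $\gamma_j(t)$, which we lift to $\mathbb R$. Choose $\kappa,\rho>0$ so that:

* $|v_x|\ge\kappa$ on the strips $|x-\gamma_j(t)|\le\rho$;
* $w_x(t,\cdot)$ oscillates by at most $\kappa/4$ on intervals of length $\rho$.

For nearby times,
$$\kappa|\gamma_j(t)-\gamma_j(s)|\le|v(t,\gamma_j(s))|\le C|t-s|^{3/4}.$$
Thus $\gamma_j$ and $r_j(t):=|w(t,\gamma_j(t))|$ are $\frac34$-Hölder. Choose $0<\eta\le\kappa/4$ with $|v|\ge\eta$ outside the strips.

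Almost everywhere,
$$w_t-w_{xx}=\omega w+F,\qquad F=b(h-\operatorname{sgn}v),\qquad|F|\le2b_1.$$
Let $Q=\{F\ne0,\ v\ne0,\ |w|+|w_x|<\eta\}$. On $Q$ we have $uv\le0$, so $0<|v|\le|w|<\eta$. Put $c=F/w$ on $Q$ and $c=0$ elsewhere. Since $\{v=0\}$ is a null set,
$$|w_t-w_{xx}-cw|\le M(|w|+|w_x|)\quad\text{a.e.}\tag{6}$$

A point $(t,x)\in Q$ lies in some strip $j$, and $|w_x|\le\kappa/2$ between $x$ and $\gamma_j(t)$. At this point, therefore,
$$\kappa|x-\gamma_j|\le|v|\le|w|,\qquad\big||w|-r_j\big|\le\tfrac\kappa2|x-\gamma_j|\le\tfrac12|w|.$$
It follows that $\frac23r_j\le|w|\le2r_j$. Omitting terms with $r_j(t)=0$, we obtain
$$|c(t,x)|\le\sum_j\frac{3b_1}{r_j(t)}\,\mathbf 1_{\{\operatorname{dist}(x,\gamma_j(t))\le2r_j(t)/\kappa\}}.\tag{7}$$
In particular, $c\in L^\infty_tL^1_x$.

*Step 2: the heat potential of $c$ has bounded gradient.* Let $G$ be the heat kernel of $\mathbb T$ and set
$$P(t,x)=\int_{t'}^t\!\int_{\mathbb T}G(t-s,x-y)\,c(s,y)\,dy\,ds.$$
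Then $P_t-P_{xx}=c$. The function $P$ is bounded and continuous, because $\|G(\ell)\|_\infty\le C\ell^{-1/2}$ for bounded $\ell$. By (7),
$$|P_x(t,x)|\le3b_1\sum_j\int_{|\theta|\le2/\kappa}\int_{t'}^t\big|G_x\big(t-s,\,x-\gamma_j(s)-\theta r_j(s)\big)\big|\,ds\,d\theta.$$

The curves $\gamma_j+\theta r_j$ are uniformly bounded and uniformly $\frac34$-Hölder. On bounded sets, $G_x$ is a bounded function plus finitely many translates of the derivative of the Gauss kernel. In each translate, the spatial argument has the form $D+O(\ell^{3/4})$, where $\ell=t-s$ and $D$ is independent of $s$. Its contribution to the inner integral is at most
$$C\int_0^{t''-t'}\big(|D|+\ell^{3/4}\big)\ell^{-3/2}e^{-D^2/(8\ell)}\,d\ell\le C',$$
uniformly in $D$. Hence $P_x\in L^\infty$.

*Step 3: removal of the potential.* Put $W=e^{-P}w$. In distributions,
$$W_t-W_{xx}=2P_xW_x+P_x^2W+e^{-P}(w_t-w_{xx}-cw).$$
To justify this identity, mollify $P$. The mollifications of $P$, $P_x$ and $c$ converge locally uniformly, boundedly a.e., and in $L^1_{loc}$, respectively.

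The right side is bounded, so $W$ is strong. By (6), $|W_t-W_{xx}|\le M'(|W|+|W_x|)$. The functions $W$ and $w$ have the same signs. At a zero, continuity of $P$ gives $W_x=e^{-P}w_x$, so they also have the same multiple zeros. Now apply Fact 3 and Lemma 2 to $W$. ∎

We next treat a single solution, whose zeros may be degenerate.

**Lemma 4.** *Let $u$ be a solution on $(s,T)$, where $s\in\mathbb R$ and $T\le\infty$. Suppose that $u(t)\not\equiv0$ and $S(u(t))\le2j$ for all $t>s$ sufficiently close to $s$. Then $u$ is Sturmian on $(s,T)$, and throughout this interval*
$$S(u(t))\le2j,\qquad\|u(t)\|_\infty\ge\mu_{j+1}(t-s).\tag{8}$$

*Proof.* By Lemma 1 there are regular times $s'>s$ arbitrarily close to $s$. Fix one with $z(u(s'))\le2j$. For large $k$ and $t>s'$, (E2) and Lemma 3 give
$$S(u(t)-\xi_k(t))\le S(u(s')-\xi_k(s'))=z(u(s'))\le2j.$$
Letting $k\to\infty$ proves the first bound.

Now take $v=\xi_{j+1,s'}$. Just after $s'$, the difference $u-v$ is regular with at most $2j$ zeros. By Lemma 3, $S((u-v)(t))\le2j$ for all $t>s'$. If $\|u(t)\|_\infty<\|v(t)\|_\infty$, this difference would alternate in sign at the $2j+2$ extrema of $v(t)$, which is impossible. So $\|u(t)\|_\infty\ge\mu_{j+1}(t-s')$. Letting $s'\downarrow s$ proves the second bound.

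By (8) and Lemma 1, the regular times are dense in $(s,T)$. Let $s_1<s_2$ be regular times. For all large $k$ and all $a$, the function $u-\xi_k(\cdot,\cdot-a)$ is regular at $s_1$ and $s_2$, with the same numbers of zeros as $u$. Lemma 3 gives $z(u(s_2))\le z(u(s_1))$.

If $u(r)$ is singular for some $r\in(s_1,s_2)$, use (E4) to choose $a$ so that the difference is singular at $r$. Lemma 3 then makes the inequality strict. ∎

**Lemma 5.** *Let $u$ be a solution on $[s,\infty)$ with $u(s)\ne0$. Then $u(t)$ does not tend to $0$ in $C^1$, and $u(t)\ne0$ for all $t\ge s$.*

*Proof.* Increase $s$ slightly, so that it is an interior time. Choose $L>\|u_x(s)\|_\infty$. Let $\varphi$ be the triangular wave with slopes $\pm L$, height $L/(2k)$, and the sign and symmetries of $\sin k\pi x$.

Each of its $2k$ linear pieces contains at most one zero of $u(s)-\varphi$. For large $k$, some piece contains none, because $|u(s)|>L/(2k)$ throughout it. Change $L$ slightly so that no corner is a zero of $u(s)-\varphi$, and round the corners symmetrically. Now $\varphi$ is smooth, and $u(s)-\varphi$ is regular with fewer than $2k$ zeros.

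The function
$$v(t)=e^{\int_s^t\omega}e^{(t-s)\partial_x^2}\varphi+\xi_{k,s}(t)$$
has the sign of $\sin k\pi x$, so it is a solution. It is regular at all times, and $v-\xi_k\to0$ in $C^1$. Lemma 3 gives $S((u-v)(t))<2k$ for all $t>s$. If $u(t)\to0$, then by (E2) this number would eventually equal $2k$, a contradiction.

Finally, if $u(t)=0$ for some $t>s$, we could continue $u$ by zero after time $t$. This contradicts what we have just proved. ∎

## 4. Classification of trajectories

Let $u$ be a bounded solution on a half-line with infinite end $e\in\{-\infty,+\infty\}$. A *limit of $u$* is a limit $\bar u$ of translates $u(\cdot+s_i)$, $s_i\to e$, along which the translated coefficients also converge weakly-$*$. By Section 2, every sequence $s_i\to e$ has a subsequence producing a limit. This limit is a trajectory for the limit coefficients.

**Lemma 6.** *Let $u,v$ be bounded solutions on such a half-line, with $\inf(|v|+|v_x|)>0$. Let $\bar u\not\equiv\bar v$ be their limits along the same sequence. Then $(\bar u-\bar v)(t)$ is regular for every $t$, and its number of zeros is*
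$$N=\lim_{s\to e}S((u-v)(s)).$$

*Proof.* By Lemma 3, $N$ exists in $[0,\infty]$. Since $\bar v$ is regular at all times, $\bar u-\bar v$ is Sturmian. At any of its regular times $t$, convergence in $C^1$ shows that its number of zeros equals $S((u-v)(t+s_i))$ for all large $i$. This number is therefore $N$. It never drops, so there are no singular times. ∎

**Lemma 7.** *Let $u$ be an odd trajectory that is regular with $2n$ zeros at every time. Suppose that whenever $u_x(t_0,a)=0$, we have $u(t,x)=u(t,2a-x)$ for all $t,x$. Then $u=\pm\xi_n$.*

*Proof.* The set of critical points of $u(t)$ is independent of $t$ and does not contain $0$. Let $a$ be its least positive element. Then $u(t)$ is strictly monotone on $[-a,a]$, and $u(t,x+2a)=-u(t,x)$. Its zeros are therefore $2a\mathbb Z$, so $2a=1/n$. One of $\pm u$ is positive on $\mathbb R\times(0,1/n)$, and (E3) identifies it with $\xi_n$. ∎

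**Proposition 8.** *If $u$ is a bounded odd solution on a half-line with end $e$, then $u(t)-\sigma\xi_n(t)\to0$ in $C^1$ as $t\to e$, for some sign $\sigma$ and some $n\le\infty$.*

*Proof.* For every limit $\bar u$, the profile $\bar u(0)$ is either zero or regular. Otherwise (E4) would give $k,a$ for which $\bar u(0)-\bar\xi_k(0,\cdot-a)$ is singular and nonzero, contrary to Lemma 6.

The two alternatives cannot both occur for the same $u$. To see this, put
$$N_k=\lim_{s\to e}S((u-\xi_k)(s)).$$
If some limit has $\bar u(0)=0$, Lemma 6 gives $N_k=2k$ for every $k$. If some limit has $\bar u(0)$ regular, it gives $N_k=z(\bar u(0))$ for all large $k$. These conclusions are incompatible.

If all the profiles $\bar u(0)$ vanish, then $u(t)\to0$. Otherwise all are regular, and compactness gives $\inf(|u|+|u_x|)>0$ on a smaller half-line. There $z(u(t))=2n$ and $\operatorname{sgn}u_x(t,0)=\sigma$ are constant. Every limit is regular at all times, with the same $n$ and $\sigma$.

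Apply Lemma 6 with $v(t,x)=u(t,2a-x)$. If $\bar u_x(t_0,a)=0$, then $\bar u-\bar v$ has a multiple zero at $(t_0,a)$, so $\bar u\equiv\bar v$. Lemma 7 gives $\bar u=\sigma\bar\xi_n$. This holds for every limit, so (E3) yields $u-\sigma\xi_n\to0$. ∎

**Proof of Theorem A(a).** Combine (4), Proposition 8 and Lemma 5. ∎

**Proof of Theorem A(d).** Extend the given solution to $t<s$ by $\pm\xi_n$. Its difference from $\pm\xi_n$ vanishes on a time interval, so this difference is not Sturmian. By Lemma 3 it vanishes identically. ∎

**Proof of Theorem A(b).** Let $u\not\equiv0$ be an odd trajectory. By Proposition 8 and Lemma 5, it is asymptotic to $\sigma'\xi_n$ at $-\infty$ and to $\sigma\xi_m$ at $+\infty$, with $m$ finite. If $n=\infty$, we are done.

If $n$ is finite, Lemma 4 shows that $u$ is Sturmian on $\mathbb R$, so $m\le n$. Suppose $m=n$. Then $u$ is regular with $2n$ zeros at every time. We show that it is an equilibrium.

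Let $Z=\frac1{2n}+\frac1n\mathbb Z$, a set of $2n$ points of $\mathbb T$, and put
$$w_a(t,x)=u(t,x)-u(t,2a-x).$$
By Lemma 3, each $w_a$ is Sturmian or identically zero.

Let $a\notin Z$. By (E1), for any coefficients satisfying (2), the function $\xi_n(t,x)-\xi_n(t,2a-x)$ has exactly the $2n$ zeros $a+\frac1n\mathbb Z$, all simple. Passing to limits at both ends, we find times tending to $-\infty$ and times tending to $+\infty$ at which $w_a$ is regular with $2n$ zeros. Hence $w_a$ is regular at all times. In particular, $u_x(t,a)\ne0$ for every $t$.

By Rolle's theorem, $u(t)$ has at least $2n$ critical points. Its critical set is therefore exactly $Z$. For $a\in Z$, the function $w_a$ is then singular at every time, so $w_a\equiv0$. Lemma 7 gives $u=\pm\xi_n$. ∎

## 5. Construction of the connections

Let $E_N=\operatorname{span}\{\sin i\pi x:1\le i\le N\}$, with $E_0=\{0\}$, and let $\Pi_N$ be the orthogonal projection onto $E_N$. An element of $E_N$ has at most $2N$ sign changes on $\mathbb T$. By the Sturm–Hurwitz theorem, a nonzero continuous odd function orthogonal to $E_{m-1}$ has at least $2m$.

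We use the well-posed problems
$$u_t-u_{xx}=b\tanh(ku)+\omega u,\qquad u(s)=\varphi\in E_N.\tag{9}$$
Their solutions are odd in $x$. They depend continuously on $\varphi$ in $C^1$, and change sign when $\varphi$ does. For $\varphi\ne0$, Facts 1–3 and Lemma 2 apply to them.

**Proof of Theorem B.** Say that an odd function $u$ has *pattern* $(j,\sigma)$ on a time interval if, throughout that interval, $u(t)$ is regular, $z(u(t))=2j$, and $\operatorname{sgn}u_x(t,0)=\sigma$. We need a connection with pattern $(j,\sigma_j)$ on each $I_j$.

*Step 1: the smooth problem.* Fix an integer $N$ with $m<N\le n$, times $s<t_{N-1}$ and $T>t_m$, and a radius $\rho>0$. Define
$$J_N=(s,t_{N-1}),\qquad J_j=I_j\cap(-\infty,T)\quad(m\le j<N).$$
For $m\le j<N$, put $y_j=0$ if $\sigma_j\ne\sigma_{j+1}$, and $y_j=1$ otherwise. With $u$ solving (9), consider
$$\varphi\longmapsto\Big(\big(u_x(t_j,y_j)\big)_{m\le j<N},\ \Pi_{m-1}u(T)\Big)\in\mathbb R^{N-m}\times E_{m-1}\cong\mathbb R^{N-1}.$$
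This map is continuous and odd. By the Borsuk–Ulam theorem, it vanishes at some $\varphi\in E_N$ with $\|\varphi\|_2=\rho$.

For this solution, $2m\le S(u(t))\le2N$ on $[s,T]$. Each of the $N-m$ points $(t_j,y_j)$ is a multiple zero, and by Lemma 2 each costs at least two zeros. Hence each costs exactly two, and there is no other multiple zero in $(s,T)\times\mathbb T$. Thus $u$ is regular with $2j$ zeros on $J_j$.

On $J_j$ we have $\operatorname{sgn}u_x(t,1)=(-1)^j\operatorname{sgn}u_x(t,0)$. So exactly one of the two endpoint slopes changes sign across $t_j$. It is the slope at $y_j$, since the other does not vanish at $t_j$. By the choice of the $y_j$, one of $\pm u$ has pattern $(j,\sigma_j)$ on every $J_j$.

*Step 2: patterns survive limits.* Suppose that functions with pattern $(j,\sigma)$ on a bounded open interval $J$ converge in $C^1$, at each time, to a solution $U$ of (1). Suppose also that $U(t)\ne0$ on $J$. Then $S(U(t))\le2j$, so $U$ is Sturmian on $J$ by Lemma 4. At each regular time, convergence in $C^1$ gives $z(U(t))=2j$ and $\operatorname{sgn}U_x(t,0)=\sigma$. There is no drop, so $U$ has pattern $(j,\sigma)$ on all of $J$.

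Let $k\to\infty$ in Step 1. A subsequence converges to a solution $U$ of (1) on $[s,\infty)$ with $\|U(s)\|_2=\rho$. By Lemma 5, $U(t)\ne0$ for all $t\ge s$. Hence $U$ has pattern $(j,\sigma_j)$ on every $J_j$.

*Step 3: passage to a trajectory.* Let $\tau=\inf_jt_j$, so that $\tau=-\infty$ when $n$ is finite. Take solutions $U_i$ from Step 2, with $T_i\to\infty$, $\rho_i\to0$, and:

* $N_i=n$ and $s_i\to-\infty$, if $n$ is finite;
* $N_i\to\infty$ and $s_i=t_{N_i}$, if $n=\infty$.

By (4) and compactness, a subsequence converges on $(\tau,\infty)$ to a solution $u$ with
$$\|u(t)\|_2\le C\min\{1,t-\tau\}.$$
If $\tau$ is finite, extend $u$ by zero for $t\le\tau$. In either case we obtain a trajectory.

Given $t>\tau$, choose $j$ and $r\in I_j$ with $r<t$. For large $i$, Lemma 4 gives
$$\|U_i(t)\|_\infty\ge\mu_{j+1}(t-r)>0.$$
Thus $u(t)\ne0$ for every $t>\tau$. By Step 2, $u$ has pattern $(j,\sigma_j)$ on every $I_j$. In particular, it is not an equilibrium.

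*Step 4: the ends.* Theorem A(a) and the pattern on $I_m$ show that $u-\sigma_m\xi_m\to0$ at $+\infty$.

If $n$ is finite, Lemma 4 gives $\|u(t)\|_\infty\ge\mu_{n+1}(1)$ for all $t$. The backward limit in Proposition 8 is therefore nonzero, and the pattern on $I_n$ identifies it as $\sigma_n\xi_n$.

If $n=\infty$, then either $u$ vanishes near $-\infty$, or its number of zeros is unbounded there. In both cases, Proposition 8 and (E2) show that the backward limit is $0$. This proves Theorem B, and with it Theorem A(c). ∎

**Proof of Theorem C.** Suppose that $g:\mathcal A(t)\to\mathbb R^d$ is continuous and injective. Extend it continuously to $L^2$ by Tietze's theorem. Put $N=d+1$ and take $s<t-1$. By Borsuk–Ulam, problem (9) has a solution with $\|\varphi\|_2=1$ and
$$g(u(t))=g(-u(t)).$$

Let $k\to\infty$. We obtain a solution of (1) that satisfies the same identity and has at most $2N$ sign changes at each time. Lemmas 5 and 4 give $\|u(t)\|_\infty\ge\mu_{N+1}(1)$.

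Now let $s\to-\infty$. We obtain $\psi\in\mathcal A(t)$ with $\psi\ne0$ and $g(\psi)=g(-\psi)$. Since $-\psi\in\mathcal A(t)$, this contradicts injectivity.

A compact metric space of finite covering dimension embeds in some $\mathbb R^d$. So $\mathcal A(t)$ has infinite covering dimension. Its Hausdorff and fractal dimensions are at least as large. ∎

**Remark.** The explicit description in [V] also holds under (2). Let $u\ge0$ be a nonzero trajectory on $(0,1)$. Almost everywhere on $\{u=0\}$ we have $u_t=u_{xx}=0$, so $h=0$ there, and hence $h\ge0$ throughout. By the strong maximum principle, $u>0$ after the time $s=\inf\{t:u(t)\ne0\}\ge-\infty$. Thus $u$ solves the linear problem for $t>s$, and $u=\xi_{1,s}$.
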